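\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact segregation laws for gases with time reversal violating collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations by Goldman and Sharp indicate that collisions violating parity (P) and time reversal (T) can unmix a confined gas of two species. We prove this and solve for the course of the separation. In one dimension, $N$ particles with violation probability $\eps$ separate completely if and only if $N\eps\to\infty$. The time they take is then independent of $\eps$: it is $\sqrt{\pi/8}\,L/\sigma$ for an equal mixture with thermal velocity $\sigma$ in a box of length $L$. We find the density profile at all times, an error bound at finite $N$, and the Gaussian fluctuations. For a dilute gas in a three-dimensional ball of radius $R$, in the limit of short mean free path, we obtain an explicit profile and a time of about $0.41\,R/\sigma$, again independent of the strength of the violation. We also note that the collision rule is neither PT invariant nor Hamiltonian.
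\end{abstract}

\maketitle

PACS: {05.20.Dd, 05.70.Ln, 11.30.Er}

\section{Introduction}

Kinetic theory explains why two gases in a closed vessel mix and stay mixed. The explanation depends on a balance between the collisions that lead into a state and those that lead out of it. Goldman and Sharp\cite{GS} examined a P- and T-violating rule that upsets this balance, and found in Monte Carlo runs that the species move apart. In one dimension the separated fraction grew linearly in time, while a mixed region persisted between two pure ones. Reducing the violation twentyfold lengthened the process only from about 10 to about 15 time units. They also saw segregation in a sphere.

These observations leave several questions. How small can the violation be and still separate the gas? What fixes the time required, and why does it respond so weakly to the strength of the violation? Is the separation complete, and finished in a finite time, in three dimensions?

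We answer them below with proofs. Collisions soon hand the highest velocities to one species, after which the current is limited by free flight alone. A weak violation therefore does as well as the maximal one, provided each particle meets many violating collisions in crossing the vessel. We treat the line and the ball in turn, and then consider entropy and a possible application.

\section{Example 1: Point Particles in 1 Dimension}

Take $N=N_A+N_B$ point particles of equal mass, of types A and B, in the interval $[0,1]$ with reflecting ends. Colliding particles either pass through each other or reflect, exchanging velocities. For an AB pair,
\begin{equation}
\Pr(\text{reflect}\mid \text{A on the left})=0,\qquad
\Pr(\text{reflect}\mid \text{A on the right})=\eps .
\label{rule}
\end{equation}
We put $q=1-\eps$. For $\eps=1$ this is the rule of Ref.~\cite{GS}, which is written there for head-on collisions and which we apply in the center of mass frame of every pair. For $\eps=0.05$ it is their reduced violation, with the other collisions taken to be transparent. (Their description can also be read as allowing T-conserving reflections. We do not treat that variant.)

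If types are ignored the gas is ideal\cite{Jepsen}. To a particle with initial data $(x_i,v_i)$ attach the straight lines
\[
\ell(s)=\pm(x_i+v_is)+2k,\qquad k\in\mathbb{Z}.
\]
At any time $N$ lines are in the box, and each carries one particle. At a wall one line leaves and its mirror image enters with the same particle. A reflection moves an A from the slower of two crossing lines to the faster. We exclude the null set of initial data that lead to triple collisions or to collisions at a wall.

Let $n(x,t)$ be the number of particles in $[0,x]$, and $h(x,t)$ the number of these that are of type A. Let $m(y;x,t)$ be the number of lines with $\ell(0)\le y$ and $\ell(t)>x$. The quantity
\begin{equation}
h^*(x,t)=\max\Big\{0,\; n(x,t)-N_B,\; \max_{0\le y\le1}\big[h(y,0)-m(y;x,t)\big]\Big\}
\label{hstar}
\end{equation}
depends only on the initial state and free flight.

\medskip\noindent
{\bf Theorem 1.} {\it Fix the initial state, a point $0<x<1$, and a time $t>0$ at which no collision or wall bounce occurs. Then $h(x,t)\ge h^*(x,t)$, whatever the outcomes of the collisions. Under the rule (\ref{rule}), $h=h^*$ if $\eps=1$, and for $0<\eps<1$,
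\begin{equation}
\E\, q^{-(h-h^*)}\le 2+\eps N,\qquad\text{so that}\qquad
\E\,(h-h^*)\le\frac{\ln(2+\eps N)}{\eps}.
\label{main}
\end{equation}
These bounds also hold if the second probability in (\ref{rule}) varies from one collision to another, provided it is at least $\eps$.}

\medskip\noindent
{\it Proof.} Clearly $h\ge0$ and $h\ge n-N_B$. An A can leave the region to the left of the straight segment from $(y,0)$ to $(x,t)$ only on a line that crosses the segment from left to right. There are $m(y;x,t)$ such lines, so $h\ge h^*$.

For the upper bound, call a line {\it high} if $\ell(t)>x$ and {\it low} otherwise. At time $s$ let $\nu_\ell$ be the number of high lines to the left of $\ell$, inside or outside the box. Let $h_\ell$ be the number of A's at or to the left of $\ell$. Define
\begin{equation}
F(s)=\sum_{\ell}q^{\,\nu_\ell-h_\ell},
\label{F}
\end{equation}
where the sum is over low lines that are in the box and carry an A. At $s=0$ the exponent of a term is $m(y;x,t)-h(y,0)$ with $y=\ell(0)$, so $F(0)\le Nq^{-h^*}$. At $s=t$ the low lines in the box are those in $[0,x]$, and they have $\nu_\ell=0$. Hence
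\[
F(t)=\sum_{i=1}^{h(x,t)}q^{-i}=\frac{q^{-h(x,t)}-1}{\eps}.
\]
In between, $F$ changes only at three kinds of event. Each affects only the terms of the two lines involved.

(i) {\it Two lines cross in the box.} If both are high, neither contributes. If both are low, they have the same $\nu$, and their joint contribution depends only on the number of A's they carry. So $F$ is unchanged in both cases.

If one is high and one is low, the high line must arrive from the left, since they cross only once and it finishes on the right. Let $k$ A's and $\nu$ high lines lie to the left of the pair. The low line's count $\nu_\ell$ falls from $\nu+1$ to $\nu$. Listing the incoming types from left to right, its term changes as follows:
\begin{align*}
\text{BB or AB}:&\quad 0\to0,\\
\text{AA}:&\quad q^{\nu-k-1}\to q^{\nu-k-1},\\
\text{BA}:&\quad q^{\nu-k}\to q^{\nu-k-1}\ \text{with probability at most $q$, and $\to0$ otherwise.}
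\end{align*}
Thus the conditional expectation of $F$ does not increase.

(ii) {\it A particle bounces at the left wall.} The departing line is low. If the entering line is also low, it takes over the same term. If it is high, the term is lost. So $F$ does not increase.

(iii) {\it A particle bounces at the right wall.} The departing line is high. If the entering line is low and carries an A, then $F$ gains $q^{b-N_A}$, where $b$ is the number of high lines to the left of this wall just after the bounce. Now $b$ falls by one when a low line enters at this wall, is otherwise constant, and equals $N-n(x,t)$ at time $t$. The gains therefore have distinct values of $b\ge N-n(x,t)$, and their sum is at most
\[
\sum_{i\ge0}q^{N_B-n(x,t)+i}\le \frac{q^{-h^*}}{\eps}.
\]

Together these give $\E F(t)\le(N+1/\eps)q^{-h^*}$, and so $\E q^{-h}\le(2+\eps N)q^{-h^*}$. Jensen's inequality and $\ln(1/q)\ge\eps$ give the second bound in (\ref{main}). When $\eps=1$ the argument applies with every $q\in(0,1)$. It yields $\Pr(h>h^*)\le(2+N)q$, and we let $q\to0$. $\square$

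\medskip
Now let the initial positions be independent and uniform, and the velocities independent with the unit Maxwell density $\varphi$. The unit of time is then $L/\sigma$, where $\sigma^2=k_BT/\text{mass}$. Let $N_A=\lfloor aN\rfloor$ with $0<a<1$, and define
\begin{equation}
\varrho(c)=\int_c^\infty\!\varphi(v)\,dv,\qquad
G(c)=\int_c^\infty\!(v-c)\varphi(v)\,dv,\qquad
J(\rho)=\min_c\,[c\rho+G(c)].
\end{equation}
The minimum occurs where $\varrho(c)=\rho$, and there $J=\varphi(c)$. So $J(\rho)$ is the current carried by the fastest fraction $\rho$ of the gas. It is concave, with $J(0)=J(1)=0$. We define $c_a$ by $\varrho(c_a)=a$.

Let $W(t)$ be the number of A's among the $N_B$ leftmost particles. Perfect separation means $W=0$. We call the initial state {\it well mixed} if the set of A's is chosen uniformly at random, independently of positions and velocities.

\medskip\noindent
{\bf Theorem 2.} {\it (a) Let $N\to\infty$ with $N\eps\to\infty$, and suppose that $h(y,0)/N\to H_0(y)$ uniformly in probability. Then for $t>0$, in probability and uniformly in $x$,
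\begin{equation}
\frac{h(x,t)}{N}\to
\max\Big\{0,\;x-(1-a),\;\max_{0\le y\le1}\Big[H_0(y)-t\,G\Big(\frac{x-y}{t}\Big)\Big]\Big\}.
\label{HL}
\end{equation}
For a well mixed start the limit is $\max\{0,\,x-(1-a),\,ax-tJ(a)\}$. Hence $W(t)/N\to[a(1-a)-tJ(a)]_+$, and separation is complete at
\begin{equation}
t_*=\frac{a(1-a)}{J(a)}.
\label{tstar}
\end{equation}
(b) For a well mixed start under the rule (\ref{rule}), $\E W(t)\ge q^N N_AN_B/N$ at all times. So the separation is never complete if $N\eps$ stays bounded.}

\medskip\noindent
{\it Proof.} (a) Since $\varphi$ is even, the lines belonging to one particle have mean density $dz\,\varphi(v)dv$ in intercept $z\in\mathbb{R}$ and slope $v$. Therefore
\[
\E\, m(y;x,t)=N\int\big(vt-(x-y)\big)_+\varphi(v)\,dv=Nt\,G\Big(\frac{x-y}{t}\Big),
\qquad \E\, n(x,t)=Nx .
\]
Both counts are sums of $N$ independent, identically distributed terms. Both are monotone in their spatial arguments, so the law of large numbers holds uniformly in $x$ and $y$. Thus $h^*/N$ tends to the right side of (\ref{HL}). By (\ref{main}), $\E(h-h^*)/N\le\ln(2+\eps N)/(\eps N)\to0$. The convergence of $h/N$ is uniform in $x$ because $h$ is monotone.

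For $H_0(y)=ay$, the maximum of the bracket over all real $y$ is $ax-tJ(a)$, reached at $y=x-c_at$. If this $y$ is negative, the maximum is negative. If it exceeds 1, the inequality $G(c)\ge-c$ shows that the maximum is at most $x-(1-a)y<x-(1-a)$. The restriction to $0\le y\le1$ therefore makes no difference to (\ref{HL}). Setting $x=1-a$ gives the limit of $W/N$.

(b) We may assume $q>0$. Condition on the lines and number the particles from the left. Let $\eta_k$ be 1 if the $k$th is an A and 0 otherwise, and put $D_k=\E[\eta_kq^{-(\eta_1+\dots+\eta_k)}]$. Checking the four incoming pairs shows that a collision of particles $k$ and $k+1$ gives
\[
D_k\to qD_{k+1},\qquad D_{k+1}\to D_k+(1-q)D_{k+1},
\]
and leaves the other $D_j$ unchanged. (This is the one-particle case of a known duality\cite{Schutz}.) The map has nonnegative coefficients and fixes the sequence $q^{-k}$. The bound $D_k\ge(N_A/N)q^{N-k}$ holds initially, so it persists. Then $\E\eta_k\ge q^kD_k\ge(N_A/N)q^N$, and we sum over $k\le N_B$. $\square$

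\medskip
The limiting profile is pure B for $x<tJ/a$ and pure A for $x>1-tJ/(1-a)$. Between these two fronts it keeps its original composition. This accounts for the linear growth and the mixed central region seen in Ref.~\cite{GS}. The absence of $\eps$ from (\ref{tstar}) is consistent with the weak dependence seen there at finite $N$. For $a=1/2$ we have $t_*=\sqrt{\pi/8}$. Inserting $H_0(y)\le\min(y,1/2)$ in (\ref{HL}) shows that every initial arrangement of an equal mixture is separated by time $2t_*$.

The fluctuations are also independent of $\eps$. Put $x_*=1-a$ and $y_*=x_*-c_at_*$. The inequality $G(c)>\max(0,-c)$ implies $0<y_*<1$. Let $m_1$ and $m_1'$ be the numbers of lines of a single particle that cross the segment from $(y_*,0)$ to $(x_*,t_*)$ rightward and leftward, respectively. Set
\begin{equation}
\Sigma^2=a(1-a)\,y_*(1-y_*)+{\rm Var}\big[(1-a)m_1+a\,m_1'\big].
\end{equation}

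\medskip\noindent
{\bf Theorem 3.} {\it Take a well mixed start, let $\eps\sqrt N/\ln N\to\infty$, and let $Z$ be a standard normal variable. For every real $\theta$,
\[
N^{-1/2}\,W\big(t_*+\theta N^{-1/2}\big)\to\big(\Sigma Z-\theta J(a)\big)_+
\]
in distribution. For $\eps=1$, the time $T_N$ at which the last misplaced particle is removed satisfies $\sqrt N(T_N-t_*)\to\Sigma Z/J(a)$ in distribution.}

\medskip\noindent
{\it Proof.} Put $t_N=t_*+\theta N^{-1/2}$, and let $x_N$ be midway between particles $N_B$ and $N_B+1$ at that time. Let $U=\max_y[h(y,0)-m(y;x_N,t_N)]$. By Theorem 1, $W(t_N)=U_++o(\sqrt N)$. All error terms here are in probability.

We use two standard facts. Centered and scaled sums of independent samples, indexed by a class of functions with finite bracketing integral, are tight and asymptotically equicontinuous (Ref.~\cite{vdV}, Theorem 19.5). The scaled partial sums in sampling without replacement converge to a Brownian bridge (Ref.~\cite{Bill}, Theorem 24.1).

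The first fact applies to $m$ and $n$. On a cube of side $\delta$ in $(y,x,t)$, the contribution of one particle varies by an integer that is at most $C(1+|v|)$ and whose mean, given $v$, is $O(\delta(1+|v|))$. So $O(\delta^{-3})$ brackets of $L^2$ size $O(\delta^{1/2})$ suffice. The second fact applies to $h(y,0)-a\,n(y,0)$, conditionally on the lines.

The function $ay-tG((x-y)/t)$ is strictly concave in $y$. The maximizer in $U$ therefore tends to $y_*$, and the fluctuations may be evaluated at $(y_*,x_*,t_*)$. Writing a tilde for a count minus its mean,
\[
U=N\big(ax_N-t_NJ(a)\big)+\tilde h(y_*,0)-\tilde m+o(\sqrt N).
\]
In the same way, $n(x_N,t_N)=N_B$ gives $Nx_N=Nx_*-\tilde n(x_*,t_*)+o(\sqrt N)$.

Let $m'$ be the total number of leftward crossings of the segment, so that $n(x_*,t_*)=n(y_*,0)-m+m'$. Using $ax_*=t_*J(a)$, we obtain
\[
U=-\theta J(a)\sqrt N+\big[h(y_*,0)-a\,n(y_*,0)\big]-\big[(1-a)\tilde m+a\,\tilde m'\big]+o(\sqrt N).
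\]
Given the lines, the first bracket is hypergeometric. It is asymptotically normal with variance $Na(1-a)y_*(1-y_*)$. The second bracket depends only on the lines and is a sum of independent terms. Hence $U/\sqrt N\to\Sigma Z-\theta J(a)$. For $\eps=1$, $W$ never increases and $W(t_N)=U_+$, so $\Pr(T_N\le t_N)=\Pr(U\le0)$. $\square$

\section{Example 2: A Dilute Gas in 3 Dimensions}

The last proofs relied on the ordering of particles along a line, so three dimensions require a different argument. Place $N$ particles in the unit ball, with specular reflection at the surface. Initially they are independent, with uniform positions and unit Maxwell density $M({\bf v})$, and each is an A with probability $a$. Write $r=|{\bf x}|$ and $u={\bf v}\cdot{\bf x}/r$.

The particles fly freely and may overlap. When an A and a B come within a distance $d$, and the A has the smaller radial velocity $u$, they exchange types with probability $\eps$. Apart from a displacement by $d$, this is backward scattering in the center of mass frame. It is our explicit version of the ${\bf r}\cdot{\bf p}$ interaction outlined in Ref.~\cite{GS}. The rate of violating collisions is measured by
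\[
\kappa=\tfrac34\,\eps Nd^2 .
\]
Let $H_N(r,t)$ be the number of A's within radius $r$, divided by $N$.

To state the result, define for $c\ge c_a$
\begin{equation}
\tau(c)=\frac12\int_{c_a}^{c}e^{(s^2-c^2)/4}\,ds,\qquad\text{so that}\qquad 2\tau'=1-c\tau .
\end{equation}
The ratio $\varrho/\varphi$ decreases to zero and satisfies $c\varrho/\varphi<1$. Hence $\tau'>0$ as long as $\tau\le\varrho/\varphi$, and there is a first point $c_1$ at which $\tau=\varrho/\varphi$. Put $\tau_1=\tau(c_1)$. For some $\tau_2>\tau_1$, the equation $\tau(c)=t/r$ defines $c$ as a smooth function of $t/r\in[0,\tau_2]$. On this range let
\begin{equation}
\Psi(r,t)=r^3\varrho(c)-r^2t\,\varphi(c).
\end{equation}
Since $d(\varrho-\tau\varphi)/d\tau=-3\varphi$, we find $\Psi_t=-3r^2\varphi(c)$ and $\Psi_r=3r^2\varrho(c)$. Thus $\Psi$ solves
\begin{equation}
\Psi_t+3r^2J\big(\Psi_r/3r^2\big)=0,
\label{HJ}
\end{equation}
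starts from $ar^3$, decreases in time, and changes sign at $t/r=\tau_1$. Let $\Psi_+$ equal $\Psi$ for $t/r\le\tau_1$ and zero beyond.

\medskip\noindent
{\bf Theorem 4.} {\it Let $N\to\infty$ with $\eps$ and $\kappa$ fixed. Then $H_N(r,t)$ converges in probability to a function $H(r,t)$ that depends on the collision parameters only through $\kappa$. As $\kappa\to\infty$, uniformly in $r$ and on bounded time intervals,
\begin{equation}
H(r,t)\to H^*(r,t)=\max\big\{\Psi_+(r,t),\;r^3-(1-a)\big\}.
\end{equation}
In this limit a core of pure B grows at the constant speed $1/\tau_1$, and the separation becomes complete at
\begin{equation}
t_*=(1-a)^{1/3}\,\tau_1 .
\label{t3}
\end{equation}}

For $a=1/2$, $\tau(c)$ is Dawson's integral at $c/2$. Tabulated values give $c_1\approx1.48$ and $\tau_1\approx0.52$, so $t_*\approx0.41\,R/\sigma$.

\medskip\noindent
{\it Proof. Step 1: the kinetic equation.} We use the method of interaction graphs\cite{GM}. The trajectories are independent of each other and of the types. Mark each encounter with probability $\eps$. The type of a particle at time $t$ is determined by its backward cluster: its earlier marked encounters, those of its partners before they met it, and so on, together with the initial types.

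Reveal this cluster one trajectory at a time. The ideal gas is stationary. So another particle has a marked encounter with a given trajectory in $ds\,d{\bf v}_*$ with probability $\kappa|{\bf v}-{\bf v}_*|M({\bf v}_*)\,ds\,d{\bf v}_*/N$. Within a distance $d$ of the wall this is an upper bound.

Repeated encounters are negligible. Fix finitely many revealed trajectories, and a generic point $({\bf x},s)$ on one of them. A new trajectory through this point stays in the plane spanned by ${\bf x}$ and ${\bf v}_*$. For almost every direction of ${\bf v}_*$, the revealed trajectories meet this plane at finitely many times. For each such time other than $s$, only countably many speeds bring the new particle to the meeting point at that time. Thus, for almost every $(s,{\bf v}_*)$, there is no second encounter once $d$ is small. By dominated convergence, the expected number of new partners that have a second encounter with the revealed trajectories tends to zero.

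The partners of each trajectory therefore converge to a Poisson process of intensity $\kappa|{\bf v}-{\bf v}_*|M({\bf v}_*)$. The resulting branching tree is almost surely finite. Indeed, speeds are conserved and
\[
\int|{\bf v}-{\bf v}_*|(1+|{\bf v}_*|)M({\bf v}_*)\,d{\bf v}_*\le C(1+|{\bf v}|),
\]
so the expected sum of $1+|{\bf v}|$ over the branches grows at most exponentially. Hence the cluster converges in law to this tree. Ties in radial velocity have probability zero, so the type converges too. The clusters of two particles become independent by the same argument, which gives ${\rm Var}\,H_N\to0$.

Let $g({\bf x},{\bf v},t)\in[0,1]$ be the probability that the root of the tree is an A. It is invariant under rotations and equals $a$ at $t=0$. The two subtrees that join at an encounter are independent. Conditioning on the last encounter gives the integral form of
\begin{equation}
(\partial_t+{\bf v}\cdot\nabla)g=Q\equiv\kappa\!\int\!|{\bf v}-{\bf v}_*|
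\big[{\bf 1}_{u_*<u}\,g_*(1-g)-{\bf 1}_{u_*>u}\,g(1-g_*)\big]M_*\,d{\bf v}_* .
\label{Boltz}
\end{equation}
Write $\langle\cdot\rangle$ for the Maxwell average over ${\bf v}$. Exchanging ${\bf v}$ and ${\bf v}_*$ gives $\langle Q\rangle=0$. Since $|{\bf v}-{\bf v}_*|\ge|u-u_*|$, it also gives
\begin{equation}
\langle uQ\rangle\ge\kappa\iint_{u<u_*}(u_*-u)^2\,g(1-g_*)\,MM_*\,d{\bf v}\,d{\bf v}_* .
\label{diss}
\end{equation}
The limit $H$ of $H_N$ is Lipschitz uniformly in $\kappa$, and satisfies
\begin{equation}
H_r=3r^2\langle g\rangle,\qquad H_t=-3r^2\langle ug\rangle,\qquad H(0,t)=0,\qquad H(1,t)=a .
\label{Heq}
\end{equation}

{\it Step 2: $H\ge H^*$ for every $\kappa$.} The bounds $H\ge0$ and $H\ge r^3-(1-a)$ follow from $0\le g\le1$. Also $\langle(u-c)g\rangle\le G(c)$ for every $c$, so $H_t+cH_r\ge-3r^2G(c)$ almost everywhere. As $H$ is Lipschitz, this inequality can be integrated along any smooth curve with $\dot r=c$. (Apply it to almost every translate of the curve and use continuity.)

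From a point with $t/r\le\tau_1$, follow $\dot r=c(t/r)$ backward in time. On this curve $d(t/r)/dt=(1-c\tau)/r>0$, so it stays in the region $t/r\le\tau_1$ until it reaches $t=0$ or $r=1$. In both places $H\ge\Psi$. Along the curve $d\Psi/dt=-3r^2G(c)$, so $H-\Psi$ does not decrease with time. Hence $H\ge\Psi$ at the starting point.

{\it Step 3: a comparison principle.} Let $\Phi$ be smooth on $[r_0,1]\times[0,T]$, with $r_0>0$, and independent of $\kappa$. Suppose that for some $\gamma>0$,
\begin{equation}
0<\Phi_r/3r^2<1,\qquad \Phi_t+3r^2J(\Phi_r/3r^2)\ge\gamma,
\label{super}
\end{equation}
and that $\Phi\ge H+\gamma$ at $t=0$, at $r=r_0$ and at $r=1$. We claim that $H\le\Phi+O(\ln\kappa/\kappa)$. Constants in this step may depend on $\Phi$, $\gamma$, $r_0$ and $T$, but not on $\kappa$.

Now define $c(r,t)$ by $\varrho(c)=\Phi_r/3r^2$, and put
\[
w=H-\Phi,\qquad f=g-{\bf 1}_{u>c},\qquad \mu_k=\langle(u-c)^kf\rangle .
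\]
Then $f\ge0$ for $u<c$ and $f\le0$ for $u>c$, so $\mu_1\le0$. From (\ref{Heq}) and (\ref{super}),
\begin{equation}
w_r=3r^2\mu_0,\qquad w_t\le-\gamma-3r^2(\mu_1+c\mu_0).
\label{w}
\end{equation}

Introduce the density $D=\gamma/3-\mu_1\ge\gamma/3$ and the current $Y=cD-\mu_2$. Both are bounded. Since $(c-u)f=(c-u)g+(u-c)_+$, Eq.~(\ref{Boltz}) gives
\[
(\partial_t+{\bf v}\cdot\nabla)\big[(c-u)f\big]=(c-u)Q+f\Big[c_t+uc_r-\frac{|{\bf v}|^2-u^2}{r}\Big].
\]
Averaging over ${\bf v}$, we have in the sense of distributions
\begin{equation}
D_t+r^{-2}(r^2Y)_r=-\langle uQ\rangle+O(1).
\label{bal}
\end{equation}
On the other hand, (\ref{w}) gives
\[
w_tD+w_rY\le-\frac{\gamma^2}{3}+\gamma(1-r^2)\mu_1+3r^2(\mu_1^2-\mu_0\mu_2).
\]
The second term on the right is not positive. For the third, write
\[
\mu_1^2-\mu_0\mu_2=-\frac12\iint(u-u_*)^2ff_*\,MM_*\,d{\bf v}\,d{\bf v}_* .
\]
Pairs on the same side of $c$ contribute negatively. For $u<c<u_*$ we have $-ff_*=g(1-g_*)$, and such pairs occur in both orders. By (\ref{diss}) the expression is at most $\langle uQ\rangle/\kappa$. Therefore
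\begin{equation}
\frac{\kappa}{3}\,(w_tD+w_rY)-\langle uQ\rangle\le-\frac{\kappa\gamma^2}{9}.
\label{key}
\end{equation}

We have $w\le-\gamma$ at $r=r_0$ and $r=1$, and $|w_r|\le3$. So there is a smooth cutoff $0\le\zeta(r)\le1$, independent of $\kappa$, that vanishes near both ends and differs from 1 only where $w\le0$. Set
\[
K(t)=\int_{r_0}^1\zeta\,e^{\kappa w/3}\,D\,r^2dr .
\]
The weight is Lipschitz and may be used as a test function in (\ref{bal}). With (\ref{key}) this gives
\[
K'\le\int_{r_0}^1e^{\kappa w/3}\Big[\zeta\Big(C-\frac{\kappa\gamma^2}{9}\Big)+|\zeta'Y|\Big]r^2dr .
\]
For large $\kappa$ the first term is negative. The second is bounded, because $w\le0$ where $\zeta'\ne0$. Also $K(0)$ is bounded, so $K$ is bounded on $[0,T]$.

If $w=b>0$ at some point, then $w\ge b/2$ on an interval of length $b/3$, on which $\zeta=1$. Hence $b\,e^{\kappa b/6}\le C'$, which proves the claim.

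{\it Step 4: the choice of $\Phi$.} Let $\xi_1,\xi_2,\xi_3$ be independent, with a smooth density supported in $[0,1]$, and put ${\cal M}(z)=\E\max_i(z_i+\delta\xi_i)$. This smooth function lies between $\max_iz_i$ and $\max_iz_i+\delta$. Its gradient is a probability vector, and it does not depend on an argument that is more than $\delta$ below the largest. Define
\[
\Phi=(1-\delta)\,{\cal M}\big(0,\;r^3-(1-a),\;\Psi\big)+\delta ar^3+\delta(1+t)+r_0^3 .
\]
Given $r_0$, take $\delta$ so small that $\Psi<-2\delta$ on $t/r=\tau_2$, $r\ge r_0$. The third argument then has no effect near that ray and is dropped beyond it, so $\Phi$ is smooth.

All three arguments of ${\cal M}$ solve (\ref{HJ}), and $ar^3$ makes the left side of (\ref{HJ}) positive. By the concavity of $J$, $\Phi$ satisfies the second condition in (\ref{super}) with $\gamma=\delta$. The term $\delta ar^3$ ensures the first. The boundary inequalities follow from ${\cal M}\ge ar^3$ at $t=0$, from ${\cal M}\ge a$ at $r=1$, and from $H\le r_0^3$ at $r=r_0$.

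Step 3 now gives $H\le H^*+\delta(3+T)+r_0^3+O(\ln\kappa/\kappa)$ for $r\ge r_0$, while $H\le r_0^3$ for smaller $r$. Letting $\kappa\to\infty$, then $\delta\to0$, then $r_0\to0$ proves the convergence.

Finally, the separation is complete exactly when $H^*$ vanishes at $r=(1-a)^{1/3}$. This first happens at the time (\ref{t3}). $\square$

\section{A Known Equilibrium}

Goldman and Sharp ask whether entropy must be redefined for such a gas. Consider Example 1, and let $S$ be the Gibbs entropy of the types, given the lines. A well mixed state has $S=\ln\binom{N}{N_A}$. For $t\ge t_*$ and $N\eps\to\infty$, Theorem 2 confines the gas with high probability to arrangements with $W=o(N)$. There are only $e^{o(N)}$ of these, so $S/N\to0$. The positions and velocities remain in ideal gas equilibrium throughout, so the entropy of mixing is lost with no compensation within the model.

A functional that does increase is familiar from the asymmetric exclusion process\cite{Liggett,Schutz}. Let $I$ be the number of pairs in which an A lies to the left of a B. For $0<\eps<1$, every collision obeys detailed balance with respect to the weights $q^I$. Entropy relative to a stationary measure cannot grow under a Markov step, so
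\begin{equation}
S-\ln(1/q)\,\E I
\end{equation}
never decreases. The second term is what a reservoir would contribute if it gained entropy $\ln(1/q)$ each time $I$ fell by one.

Here we differ from the interpretation in Ref.~\cite{GS}. For a given pair of velocities there are two channels of equal flux, with A faster or with A slower. The transition matrix of (\ref{rule}) has rows $(1,0)$ and $(\eps,1-\eps)$. Its columns do not sum to one, as Liouville's theorem or unitarity would require. The rule therefore cannot come from a Hamiltonian for these particles alone. PT interchanges the two reflections in (\ref{rule}), so PT is violated as well. This agrees with the known fact that the H theorem needs unitarity but not T invariance\cite{Stueck,Wein}.

\section{A Possible Application to Relativistic Matter}

Ref.~\cite{GS} suggests that elastic collisions might have separated matter from antimatter in the early Universe. Our results give a simple estimate for such a scenario, if some additional degrees of freedom supply an effective rule like (\ref{rule}).

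Theorem 1 holds for arbitrary velocities. The proof of Theorem 2, with $J$ defined by the same minimum, needs only an even velocity density with a finite mean speed. As a model of isotropic radiation seen along one axis, take velocities uniform between $\pm v_0$, where $v_0$ is the speed of light. Then $J(a)=v_0a(1-a)$, and $t_*=L/v_0$ for every composition.

In this model a region is sorted in one light crossing time, however small the violation, provided $N\eps\gg1$. The bound $h\ge h^*$ shows that no other choice between passing and reflecting is faster. The model omits expansion, annihilation and thermalizing collisions, so it is only an illustration.

\section{Conclusion}

Several earlier lines of work bear on these results. The types in Example 1 form a stochastic six-vertex model\cite{GwaSpohn} drawn on the world lines of an ideal gas. On the square lattice, which corresponds to two velocities, Aggarwal\cite{Agg} proved the hydrodynamic limit for fixed weights. The current there depends only on the ratio of the two reflection probabilities, which foreshadows the disappearance of $\eps$. Tikhonov\cite{Tik} used that fact to find limit shapes of $q$-Demazure products, and Drillick and Haunschmid-Sibitz\cite{DHS} recently bounded the model, started from its ground state, by its equilibrium.

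For $\eps=1$ and without walls, Eq.~(\ref{hstar}) is a form of the min-plus formula for Demazure products\cite{CP}, which Defant\cite{Def} applied to bubble sorting. The use of $q^{-h}$ goes back to G\"artner\cite{Gart} and Sch\"utz\cite{Schutz}. Kinetic approximations to conservation laws with step function equilibria are due to Brenier\cite{Bren} and to Perthame and Tadmor\cite{PT}, and Step 3 is in the spirit of Evans' perturbed test functions\cite{Evans}. Skordos\cite{Skor} traced the action of a mechanical demon to the compression of phase space.

What we have added is a solution for the confined gas with a continuous distribution of velocities. It consists of the bound (\ref{main}), valid for all $N$, $\eps$ and times, the sharp condition $N\eps\to\infty$, the separation time and its fluctuations, and the explicit law in the ball. To our knowledge the separation of these gases had previously been supported only by simulation.

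Two limitations remain. In three dimensions we let $N\to\infty$ before $\kappa\to\infty$. We have also not treated a background of T-conserving reflections, for which we expect the current to depend on the ratio of the two rates.

\end{document}
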